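# Optimal initial data for the parabolic Anderson model on $\mathbb R^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Labbé solved the renormalised equation $\partial_tu=\Delta u+\xi u$ on $\mathbb R^2$, with $\xi$ a spatial white noise, for initial data of regularity above $-1$ and at most exponential growth. We replace both hypotheses by optimal ones: local regularity $H^{-2}$, endpoint included, and Gaussian growth with the exact lifespan. We also show that at large distance the heat kernel is the Gaussian kernel times the deterministic factor $(|x-y|/2t)^{-t/2\pi}(1+o(1))$. From this we deduce uniqueness in the Tychonoff class, a classification of all nonnegative solutions, and an anomalous blow-up exponent.

## 1. Introduction

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $P_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. Let $\rho\in C_c^\infty(\mathbb R^2)$ be even with integral $1$. For $\varepsilon\in(0,1]$ put $\rho_\varepsilon=\varepsilon^{-2}\rho(\cdot/\varepsilon)$, $\xi_\varepsilon=\rho_\varepsilon*\xi$, and consider
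$$\partial_tu_\varepsilon=\Delta u_\varepsilon+V_\varepsilon u_\varepsilon,\qquad V_\varepsilon=\xi_\varepsilon-C_\varepsilon,\qquad C_\varepsilon=\int\frac{\hat\rho(\varepsilon p)^2}{\langle p\rangle^2}\frac{dp}{(2\pi)^2}.\tag{1}$$
This constant differs from that of [HL15] by a convergent term, which only multiplies the limit by $e^{ct}$.

Let $K^\varepsilon_t(x,y)$ be the Feynman–Kac kernel of (1). It is smooth, positive and symmetric, and it satisfies the Chapman–Kolmogorov identity. All derivatives of $V_\varepsilon$ grow slower than any power. Hence $K_t^\varepsilon(x,y)/P_t(x-y)$ and its spatial derivatives are $O(e^{|x|+|y|})$ for fixed $\varepsilon$ and bounded $t$. The solution with datum $u_0$ is $u_\varepsilon(t,x)=\langle u_0,K^\varepsilon_t(x,\cdot)\rangle$.

### Previous results

Hairer and Labbé [HL15] proved that $u_\varepsilon$ converges in probability if $u_0$ has Hölder regularity above $-1$ and grows at most exponentially. The limit is unique in an exponentially weighted class.

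In [HL18] they introduced $L^p$-based spaces, which admit Dirac masses, and treated $\mathbb R^3$. For planar white noise, data in $B^{-\sigma}_{p,\infty}$ with $\sigma<1$ are treated on boxes in [KPvZ]. They are treated on the whole plane, with exponential weights, in the recent work [FMM, Theorem 1.2]. Exponential weights also underlie [HsL] and the uniqueness theorem for the nonlinear equation in [SZZ]. To my knowledge, regularity above $-1$ and exponential growth are the weakest hypotheses available so far.

Gaussian upper and lower kernel bounds are known on compact surfaces [BDM] and for diffusions with distributional drift [PvZ]. Measure data of Gaussian growth are understood for a different equation, the one-dimensional Itô equation with space-time white noise [CD, AJRS].

### Solutions

Let $X=(1-\Delta)^{-1}\xi$, $X_\varepsilon=\rho_\varepsilon*X$ and $Z_\varepsilon=X_\varepsilon+|\nabla X_\varepsilon|^2-C_\varepsilon$. As in [HL15],
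$$(\Delta+V_\varepsilon)(e^{X_\varepsilon}v)=e^{X_\varepsilon}L_\varepsilon v,\qquad L_\varepsilon=\Delta+2\nabla X_\varepsilon\cdot\nabla+Z_\varepsilon .\tag{2}$$
By Section 3, $X\in C^{1/4}_{\rm loc}$, and $Z_\varepsilon$ converges to a functional $Z$ on $C_c^{1/4}$. A *solution on $(0,T)$* is a function $u=e^Xv$ such that $v$ and $\nabla v$ are continuous on $(0,T)\times\mathbb R^2$ and, for all $\phi\in C^1_c$,
$$\frac{d}{dt}\int e^{2X}v\phi=-\mathcal E(v,\phi),\qquad \mathcal E(v,\phi):=\int e^{2X}\nabla v\cdot\nabla\phi-\langle Z,e^{2X}v\phi\rangle .\tag{3}$$
This is the weak form of the transformed equation. It contains no growth condition.

### New results

For $T\in(0,\infty]$, let $\mathcal H_T$ be the space of distributions $u_0$ with
$$\|u_0\|_{(S)}:=\big\|e^{-|x|^2/4S}u_0\big\|_{H^{-2}(\mathbb R^2)}<\infty\quad\text{for every }0<S<T.$$

**Theorem 1 (optimal initial data).** *Let $u_0$ be deterministic.*

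*(a) If $u_0\in\mathcal H_T$, then $u_\varepsilon$ converges in probability, uniformly on compact subsets of $(0,T)\times\mathbb R^2$, to a solution $u$ that does not depend on $\rho$. The map $u_0\mapsto u$ is continuous for this mode of convergence, so it is the unique continuous extension of the solution map on $C_c^\infty$. For $\phi\in C_c^\infty$ the following limits exist in probability and agree:*
$$\lim_{t\downarrow0}\int u(t)\,e^X\phi=\lim_{\varepsilon\downarrow0}\langle u_0,e^{X_\varepsilon}\phi\rangle .\tag{4}$$

*(b) If $u_0$ is a compactly supported distribution and $u_0\notin H^{-2}$, then for every $t>0$ and $x$ the family $u_\varepsilon(t,x)$ is not tight as $\varepsilon\to0$.*

*(c) If $u_0$ is a nonnegative Radon measure and $u_0\notin\mathcal H_T$, then there is $t_0<T$ such that, for each $\varepsilon$, almost surely $u_\varepsilon\equiv\infty$ for $t>t_0$.*

So for compactly supported data, convergence holds **if and only if** $u_0\in H^{-2}$. The Hölder threshold is $-2$ rather than $-1$, and $\partial_1\delta_0$ is just outside the admissible class. By Besov embedding, $\mathcal H_\infty$ contains all the planar classes mentioned above.

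A remark in [HL18] identifies the regularity threshold with minus the Hölder exponent of the kernel, which here would give $-1$. That argument concerns testing one realisation of the kernel against all data at once. In Theorem 1, as in the theorem of [HL15], the datum is fixed in advance.

**Theorem 2 (heat kernel).** *$K^\varepsilon$ converges in probability, locally uniformly, to a continuous positive kernel $K$. Almost surely, for all finite $T,m\ge1$ there is $C<\infty$ such that, with $\nu=(y-x)/2t$,*
$$\Big|\log\frac{K_t(x,y)}{P_t(x-y)}+\frac t{2\pi}\log\langle\nu\rangle\Big|\le C\langle\nu\rangle^{-1/20}$$
*whenever $0<t\le T$ and $|x|\le m\langle\nu\rangle^m$.*

**Theorem 3 (uniqueness).** *Almost surely, the following hold for all $T$.*

*(a) Let $u$ be a solution with $\int_0^T\!\int|u|e^{-A|y|^2}\,dy\,ds<\infty$ for some $A>0$. If $\int u(s)e^X\phi\to0$ as $s\downarrow0$ for all $\phi\in C_c^1$, then $u=0$.*

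*(b) The nonnegative solutions on $(0,T)$ are exactly the functions $u(t,x)=\int K_t(x,y)\,\mu(dy)$, where $\mu$ is a nonnegative measure with $\int e^{-|y|^2/4S}\mu(dy)<\infty$ for all $S<T$. The measure $\mu$ is the vague limit of $u(t,y)\,dy$ as $t\downarrow0$.*

These are the analogues of the theorems of Tychonoff [Ty] and Widder [Wi]. For a general signed datum in $\mathcal H_T$, the solution is singled out by the continuity in Theorem 1(a). We do not claim that it lies in the class of Theorem 3(a).

**Corollary 4 (anomalous blow-up).** *Let $u_0(x)=e^{|x|^2/4T}$. Almost surely, as $t\uparrow T$,*
$$u(t,0)\sim T\,\Gamma\Big(1-\frac T{4\pi}\Big)(T-t)^{-1+T/4\pi}\quad\text{if }T<4\pi .$$
*If $T=4\pi$, then $u(t,0)\sim4\pi\log\frac1{T-t}$. If $T>4\pi$, then $u(t,0)$ stays bounded. In contrast, $u_\varepsilon(t,0)\asymp(T-t)^{-1}$ for each fixed $\varepsilon$.*

### Method

The exponential transformation and the use of time-dependent weights come from [HL15, HPP]. For Theorem 2 we conjugate by $e^{k\cdot x}$, as in Davies' method [Da], and then use a *different* transformation for each $k$. The new coefficients are small for large $k$, much as in [SU]. The renormalisation constant changes by about $\frac1{2\pi}\log|k|$, which produces the power law.

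For $H^{-2}$ data we use the equation to trade two derivatives of the kernel for the field $V_\varepsilon e^{X_\varepsilon}$. This field can be integrated against any fixed $L^2$ function. Necessity follows from a Cameron–Martin shift.

Throughout, $0<a\le1/30$, and $B_n$ is the closed ball of radius $4$ about $n\in\mathbb Z^2$.

## 2. A deterministic estimate

Define
$$\|\phi\|_*=\int\langle z\rangle^a|\phi|\,dz+\sup_{0<|h|\le1}|h|^{-1/4}\!\int\langle z\rangle^a|\phi(z+h)-\phi(z)|\,dz,\qquad |b|_a=\sup_{\|\phi\|_*\le1}\Big|\int b\phi\Big| .$$
Then $|b(\cdot+y)|_a\le C\langle y\rangle^a|b|_a$. Let $\|f\|_t$ be the least $M$ such that, for all $x,x'$,
$$|f(x)|+\sqrt t\,|\nabla f(x)|\le MP_{2t}(x),$$
$$\sqrt t\,|\nabla f(x)-\nabla f(x')|\le M\Big(\frac{|x-x'|}{\sqrt t}\Big)^{1/4}\big(P_{2t}(x)+P_{2t}(x')\big).$$

**Lemma 5.** *Let $b,d$ be continuous and $O(\langle z\rangle^a)$ on $[0,T]\times\mathbb R^2$. The equation*
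$$q_t=P_t+\int_0^tP_{t-s}*(b_s\cdot\nabla q_s+d_sq_s)\,ds$$
*has a unique solution with $\sup_{t\le T}\|q_t\|_t<\infty$. If $|b_s|_a+|d_s|_a\le\eta$ for $s\le t$, then, with $C=C(a,T)$,*
$$\|q_t-P_t\|_t\le C\eta\, t^{1/4}e^{C\eta^8}.\tag{5}$$
*If $b,d$ do not depend on time, then also $\|t\partial_tq_t\|_t\le Ce^{C\eta^8}$. For bounded $\eta$, these objects are Lipschitz functions of $(b,d)$ in the same norms.*

*Proof.* Let $0<s<t$ and $\tau=t-s$. We use three Gaussian facts.

(G1) If $j\le3$ and $|z-z'|\le\sqrt\tau$, then $|\nabla^jP_\tau(z)|\le C\tau^{-j/2}P_{3\tau/2}(z')$.

(G2) The function $w(z)=P_{3\tau/2}(x-z)P_{2s}(z)$ satisfies
$$\int\langle z\rangle^aw\le C\langle x\rangle^aP_{2t-\tau/2}(x)\le C\langle x\rangle^ae^{-\tau|x|^2/32T^2}P_{2t}(x)\le C\tau^{-1/8}P_{2t}(x).$$

(G3) If $0<r\le\sqrt t$ and $|f|+r|\nabla f|\le P_{2t}$, then
$$|f(x)-f(x')|\le C(|x-x'|/r)^{1/4}\big(P_{2t}(x)+P_{2t}(x')\big).$$
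This is trivial if $|x-x'|\ge r$. Otherwise apply the mean value theorem, noting that $|z|^2\ge\min(|x|^2,|x'|^2)-|x-x'|^2/4$ on $[x,x']$.

Let $\|f\|_s\le1$. Let $g$ be $f$ or a component of $\nabla f$, and put $\phi(z)=\nabla^jP_\tau(x-z)g(z)$ with $j\le2$. Then $|\phi|\le C\tau^{-j/2}s^{-1/2}w$, and
$$|\phi(z+h)-\phi(z)|\le C\tau^{-j/2}s^{-1/2}(s\wedge\tau)^{-1/8}|h|^{1/4}\big(w(z)+w(z+h)\big).$$
For $|h|\ge\sqrt\tau$ this follows from the bound on $|\phi|$. For smaller $h$ it follows by taking the increment of each factor and using (G1) and (G3). By (G2),
$$\big|\nabla^jP_\tau*(b_s\cdot\nabla f+d_sf)(x)\big|\le C\eta\,\tau^{-j/2}s^{-1/2}(s\wedge\tau)^{-1/8}\tau^{-1/8}P_{2t}(x).$$
Now use (G3) with $r=\sqrt\tau$, and $(s\wedge\tau)^{-1}\le t/(s\tau)$. This gives
$$\|P_\tau*(b_s\cdot\nabla f+d_sf)\|_t\le C\eta\,t^{3/4}\tau^{-7/8}s^{-5/8}\|f\|_s .\tag{6}$$

We have
$$t^{3/4}\int_0^t(t-s)^{-7/8}s^{-5/8+n/4}\,ds=t^{(n+1)/4}\,\mathrm B\big(\tfrac18,\tfrac38+\tfrac n4\big)\le Ct^{(n+1)/4}(n+1)^{-1/8}.$$
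So the $n$-th term of the Picard series has norm at most $C(C\eta t^{1/4})^n(n!)^{-1/8}$. This gives existence, uniqueness and (5). Lipschitz dependence follows because each term is multilinear in $(b,d)$.

For time-independent coefficients, replace $(P_\tau,b,d)$ by $(P_{\lambda\tau},\lambda b,\lambda d)$, where $\lambda\in\mathbb C$ and $|\lambda-1|\le1/10$. Since $\operatorname{Re}(1/\lambda)\ge10/11>2/3$, (G1) holds with $P_{\lambda\tau}$ on its left side. The resulting series $q^\lambda_t$ therefore obeys the same termwise bounds and is holomorphic in $\lambda$. For real $\lambda$ it equals $q_{\lambda t}$, term by term. Cauchy's formula at $\lambda=1$ gives the claims about $t\partial_tq_t$. ∎

## 3. One transformation for each velocity

For $k\in\mathbb Z^2$ let $\mathcal G_k=\int_0^\infty e^{-t}P_t(\cdot+2tk)\,dt$ be the Green function of $1-\Delta-2k\cdot\nabla$. Set
$$X_{k,\varepsilon}=\mathcal G_k*\xi_\varepsilon,\qquad W_{k,\varepsilon}=X_{k,\varepsilon}+|\nabla X_{k,\varepsilon}|^2-\mathbb E|\nabla X_{k,\varepsilon}|^2,\qquad c_{k,\varepsilon}=\mathbb E|\nabla X_{k,\varepsilon}|^2-C_\varepsilon .$$
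Thus $X_{0,\varepsilon}=X_\varepsilon$ and $Z_\varepsilon=W_{0,\varepsilon}+c_{0,\varepsilon}$. Put
$$s_k(p)=\frac{\langle p\rangle^2}{\langle p\rangle^4+4(k\cdot p)^2}\le\langle p\rangle^{-2}.$$
The mean of $s_k$ on the circle $|p|^2=r$ is $Q(r)^{-1/2}$, where $Q(r)=(1+r)^2+4|k|^2r$. Hence
$$\int s_k\langle p\rangle^{-1/5}dp\le C\langle k\rangle^{-1/5},\qquad\int\big(s_k-\langle p\rangle^{-2}\big)dp=-2\pi\log\langle k\rangle.\tag{7}$$
For the first bound, split the integral at $r=|k|^2$. For the identity, use the primitive $\log\big(r+1+2|k|^2+\sqrt{Q(r)}\big)$ of $Q^{-1/2}$.

Since $c_{k,\varepsilon}=(2\pi)^{-2}\int\hat\rho(\varepsilon p)^2\big(s_k-\langle p\rangle^{-2}-s_k\langle p\rangle^{-2}\big)dp$, we get
$$-C_\varepsilon\le c_{k,\varepsilon}\le0,\qquad\lim_{\varepsilon\to0}c_{k,\varepsilon}=-\frac1{2\pi}\log\langle k\rangle+O(\langle k\rangle^{-1/5}).\tag{8}$$

For $\Xi_\varepsilon=(X_{k,\varepsilon},W_{k,\varepsilon})_k$ define
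$$\|\Xi_\varepsilon\|_a=\sup_k\,\langle k\rangle^{1/12}\Big(\sup_n\langle n\rangle^{-a}\|X_{k,\varepsilon}\|_{C^{1/4}(B_n)}+|\nabla X_{k,\varepsilon}|_a+|W_{k,\varepsilon}|_a\Big).$$

**Lemma 6.** *All moments of $\|\Xi_\varepsilon\|_a$ are bounded uniformly in $\varepsilon$. All moments of $\|\Xi_\varepsilon-\Xi_{\varepsilon'}\|_a$ tend to $0$ as $\varepsilon,\varepsilon'\to0$, even if two different mollifiers are used.*

*Proof.* Let $b$ be a smooth centred stationary field in the sum of the first two Wiener chaoses, with spectral density $S_b$. We claim that
$$\mathbb E|b|_a^l\le C_lA^l,\qquad A^2=\int S_b(p)\langle p\rangle^{-1/4}dp.\tag{9}$$

Let $b_I$ be the mean of $b$ on a dyadic square $I$ with side $2^{-j}\le1$ and centre $z_I$. Since $|\hat 1_I(p)|/|I|\le C(2^j/\langle p\rangle)^{1/8}$, we have $\mathbb Eb_I^2\le C2^{j/4}A^2$. By hypercontractivity, and by summing high moments over $I$, the variable $M=\sup_I2^{-3j/16}\langle z_I\rangle^{-a}|b_I|$ satisfies $\mathbb EM^l\le C_lA^l$.

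Let $E_j$ denote averaging over the squares of side $2^{-j}$. For $j\ge1$ we have $\int\langle z\rangle^a|\phi-E_j\phi|\le C2^{-j/4}\|\phi\|_*$. Writing $\phi=E_1\phi+\sum_{j\ge1}(E_{j+1}-E_j)\phi$ gives $|b|_a\le CM\sum_j2^{3j/16-j/4}$. This proves (9).

The spectral densities of $\nabla X_{k,\varepsilon}$ and $W_{k,\varepsilon}$ are at most $C(s_k+s_k*s_k)$. Moreover
$$\int\langle p'\rangle^{-2}\langle p+p'\rangle^{-1/4}dp'\le C\langle p\rangle^{-1/4}\log(2+|p|)\le C\langle p\rangle^{-1/5}.$$
So (7) gives $A\le C\langle k\rangle^{-1/10}$ for both fields. Also
$$\mathbb EX_{k,\varepsilon}(0)^2+|h|^{-1}\mathbb E|X_{k,\varepsilon}(h)-X_{k,\varepsilon}(0)|^2\le C\int s_k\langle p\rangle^{-1}dp\le C\langle k\rangle^{-1/5}.$$
Kolmogorov's criterion and a sum of high moments over $n$ give the same moment bound for the Hölder term. Since $1/12<1/10$, high moments can be summed over $k$.

For differences, the spectral integrands carry the factor $|\hat\rho(\varepsilon p)-\hat\rho(\varepsilon'p)|^2$ or $|\hat\rho(\varepsilon p)\hat\rho(\varepsilon p')-\hat\rho(\varepsilon'p)\hat\rho(\varepsilon'p')|^2$. These are bounded and tend to zero pointwise, also for two mollifiers. Dominated convergence finishes the proof. ∎

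**Convention.** Call a sequence $\varepsilon\to0$ *good* if, almost surely, $\Xi_\varepsilon$ is Cauchy along it for every $a$. Every sequence has a good subsequence. Two good sequences, even with different mollifiers, interlace to a good sequence. So it suffices to prove convergence along good sequences, and the limits do not depend on $\rho$. From now on $\varepsilon$ runs through a good sequence, which may contain any prescribed value. Constants in pathwise bounds may be random, but they do not depend on $\varepsilon$.

## 4. The heat kernel

Fix $y\in\mathbb R^2$ and $k\in\mathbb Z^2$. Define $q$ by
$$\frac{K^\varepsilon_t(x,y)}{P_t(x-y)}=e^{tc_{k,\varepsilon}+X_{k,\varepsilon}(x)-X_{k,\varepsilon}(y)}\,\frac{q_t(z)}{P_t(z)},\qquad z=x-y+2tk.\tag{10}$$
We have $P_t(x-y)=e^{k\cdot(x-y)+t|k|^2}P_t(z)$ and $(\Delta+2k\cdot\nabla)X_{k,\varepsilon}+\xi_\varepsilon=X_{k,\varepsilon}$. A direct computation then gives $\partial_tq=\Delta q+b\cdot\nabla q+dq$ and $q_0=\delta_0$, where
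$$b_s=2\nabla X_{k,\varepsilon}(\cdot+y-2sk),\qquad d_s=W_{k,\varepsilon}(\cdot+y-2sk).$$
The Feynman–Kac bounds of Section 1 show that $\sup_t\|q_t\|_t<\infty$. So Lemma 5 applies, with
$$\eta\le C\langle k\rangle^{-1/12}\sup_{s\le t}\langle y-2sk\rangle^a.\tag{11}$$

### Proof of Theorem 2

*Take first $k=0$.* By the Lipschitz dependence in Lemma 5, $K^\varepsilon$ converges locally uniformly to a continuous symmetric kernel $K\ge0$. By (5), for every $m$,
$$K_t(x,y)/P_t(x-y)\to1\quad\text{as }t\to0,\ \text{uniformly for }|x|\le m,\ |x-y|\le m\sqrt t.\tag{12}$$

*Now let $k$ be a lattice point nearest to $\nu$.* Then $|z|\le2t$, so $P_{2t}(z)\le CP_t(z)$. By (11), $\eta\le C(\langle x\rangle+\langle y\rangle)^a$. Hence (5), (8) and (10) give
$$K_t^\varepsilon(x,y)\le Ce^{C(|x|+|y|)}P_t(x-y)\qquad(x,y\in\mathbb R^2,\ t\le T).\tag{13}$$
In particular $K$ satisfies the Chapman–Kolmogorov identity. Chaining (12) along the segment $[x,y]$ shows that $K>0$.

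Suppose $|x|\le m\langle\nu\rangle^m$, and choose $a\le1/(30(m+1))$. The points $x$ and $y-2sk$, $s\le t$, are $O(\langle\nu\rangle^{m+1})$. Therefore
$$\eta+|X_{k,\varepsilon}(x)|+|X_{k,\varepsilon}(y)|\le C\langle\nu\rangle^{1/30-1/12}=C\langle\nu\rangle^{-1/20}.$$
Now (5) and (10) give
$$\Big|e^{-tc_{k,\varepsilon}}\frac{K_t^\varepsilon(x,y)}{P_t(x-y)}-1\Big|\le C\langle\nu\rangle^{-1/20}.\tag{14}$$
Letting $\varepsilon\to0$ and using (8) proves the theorem for large $|\nu|$.

If $\nu$ is bounded, then $x$ is bounded and $|x-y|\le Ct$. The ratio $K_t/P_t$ is then bounded above and away from zero. This follows from (12) for small $t$, and from positivity and compactness for the remaining $t$. ∎

By (12) and the upper bound in Theorem 2, $K_t(x,\cdot)$ is an approximate identity as $t\to0$. It is dominated by $CP_t(x-\cdot)$. Both statements hold locally uniformly in $x$.

### Derivative bounds

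Put $J^\varepsilon_t(x,y)=e^{-X_\varepsilon(x)-X_\varepsilon(y)}K_t^\varepsilon(x,y)$. Let $q^y$ be the function in (10) for $k=0$. Then
$$J^\varepsilon_t(x,y)=e^{tc_{0,\varepsilon}-2X_\varepsilon(y)}q^y_t(x-y),\qquad t^{-1/4}\|q_t^y-P_t\|_t+\|t\partial_tq^y_t\|_t\le Ce^{C|y|}.\tag{15}$$

**Lemma 7.** *Let $i,j\in\{0,1\}$ and $\beta>0$. Uniformly for $(t,x)$ in a compact subset of $(0,\infty)\times\mathbb R^2$, the function $\partial_t^i\nabla_x^jJ_t^\varepsilon(x,\cdot)$ converges in each $C^{5/4}(B_n)$, and*
$$\|\partial_t^i\nabla_x^jJ_t^\varepsilon(x,\cdot)\|_{C^{5/4}(B_n)}\le Ce^{-|n|^2/4t+\beta|n|^2}\qquad(n\in\mathbb Z^2).$$

*Proof.* Fix a small $s>0$. By (15), $J^\varepsilon_s(\cdot,z)$ and $\partial_sJ^\varepsilon_s(\cdot,z)$ have $C^{5/4}(B_n)$ norm at most $C_se^{C|z|}e^{-|z-n|^2/9s}$. By Lemma 5 they converge in this norm. Chapman–Kolmogorov gives
$$\partial_t^i\nabla_x^jJ^\varepsilon_t(x,y)=\iint\nabla_x^jJ^\varepsilon_s(x,z)\,e^{X_\varepsilon(z)}K^\varepsilon_{t-2s}(z,z')e^{X_\varepsilon(z')}\,\partial_s^iJ^\varepsilon_s(y,z')\,dz\,dz'.$$
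By (13), the norm in question is at most
$$Ce^{C|n|}(P_{3s}*P_{t-2s}*P_{3s})(x-n)=Ce^{C|n|}P_{t+4s}(x-n).$$
For $s$ small enough this is the claimed bound. Convergence follows by dominated convergence. ∎

## 5. Proof of Theorem 1(a) and (c)

### The field $\Theta_\varepsilon=V_\varepsilon e^{X_\varepsilon}$

Note that $C_\varepsilon=\mathbb E[\xi_\varepsilon(y)X_\varepsilon(y)]$. Put $\varrho=\rho_\varepsilon*\rho_{\varepsilon'}$. Tilting the Gaussian measure by $e^{X_\varepsilon(y)+X_{\varepsilon'}(0)}$ gives
$$\mathbb E[\Theta_\varepsilon(y)\Theta_{\varepsilon'}(0)]=e^{\frac12\mathbb EX_\varepsilon^2+\frac12\mathbb EX_{\varepsilon'}^2+\mathcal G_0*\mathcal G_0*\varrho(y)}\big(\varrho(y)+(\mathcal G_0*\varrho)(y)^2\big).\tag{16}$$
Here $\mathcal G_0\in L^2$, so $\mathcal G_0*\mathcal G_0$ is bounded and uniformly continuous. Thus (16) is bounded in $L^1(dy)$. As $\varepsilon,\varepsilon'\to0$, it converges against bounded continuous functions to a limit independent of the mollifiers.

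Let $f\in L^2$ have compact support. Its autocorrelation is bounded and continuous. Hence $\int f\Theta_\varepsilon$ is Cauchy in $L^2(\Omega)$, with norm at most $C\|f\|_{L^2}$. Apply this to $fe^{-ip\cdot y}$ and integrate the second moments against the finite measure $\langle p\rangle^{-9/4}dp$. We obtain
$$f\Theta_\varepsilon\text{ converges in }L^2(\Omega;H^{-9/8}),\qquad\mathbb E\|f\Theta_\varepsilon\|_{H^{-9/8}}^2\le C\|f\|^2_{L^2}.\tag{17}$$

### Convergence

Let $G$ be $\frac1{2\pi}\log|x|$, smoothly cut off inside the unit ball. Then $\Delta G=\delta_0+F$ with $F\in C_c^\infty$, and $|\hat G|\le C\langle p\rangle^{-2}$. Let $\chi_n=\chi(\cdot-n)$ be a smooth partition of unity, with $\chi$ supported in the ball of radius $2$. Then
$$\chi_nu_0=\Delta f_n+g_n,\qquad f_n=G*(\chi_nu_0),\qquad g_n=-F*(\chi_nu_0).$$
Put $A_{n,\varepsilon}=\|f_n\|_{L^2}+\|g_n\|_{L^2}+\|f_n\Theta_\varepsilon\|_{H^{-9/8}}$. For $S<T$, (17) gives
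$$\mathbb EA_{n,\varepsilon}\le C\|\chi_nu_0\|_{H^{-2}}\le Ce^{|n|^2/4S+C|n|}\|u_0\|_{(S)}.\tag{18}$$

Let $\zeta_n=\zeta_0(\cdot-n)\in C_c^\infty(B_n)$ equal $1$ on the concentric ball of radius $3$. By (2), every smooth $w$ satisfies
$$\langle\chi_nu_0,e^{X_\varepsilon}w\rangle=\langle g_ne^{X_\varepsilon},w\rangle+\langle f_ne^{X_\varepsilon},L_\varepsilon w\rangle-\langle f_n\Theta_\varepsilon,\zeta_nw\rangle.\tag{19}$$
Note that $\|\zeta_nw\|_{H^{9/8}}\le C\|w\|_{C^{5/4}(B_n)}$.

Take $w=J^\varepsilon_t(x,\cdot)$, so that $L_\varepsilon w=\partial_tw$. The sum of (19) over $n$ is $v_\varepsilon(t,x):=e^{-X_\varepsilon(x)}u_\varepsilon(t,x)$.

Fix $S'<S<T$ and a compact subset of $(0,S')\times\mathbb R^2$. By Lemma 7 and (17), each summand and its $x$-gradient converge in probability, uniformly on this set. They are bounded there by $Ce^{-|n|^2/4S'}A_{n,\varepsilon}$, where the random constant $C$ does not depend on $u_0$. By (18), the tails of the series are small in probability, uniformly in $\varepsilon$.

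Hence $v_\varepsilon$ and $\nabla v_\varepsilon$ converge. The same bound gives continuity in $u_0$. Passing to the limit in the weak form of $\partial_tv_\varepsilon=L_\varepsilon v_\varepsilon$ gives (3).

### The initial condition

For $u_0\in C_c^\infty$, (4) follows from the approximate identity property. Such data are dense. Put $w_t=e^{-X_\varepsilon}K^\varepsilon_t(e^{X_\varepsilon}\phi)$, with $w_0=\phi$. For $t>0$ we have $\langle u_0,e^{X_\varepsilon}w_t\rangle=\int u_\varepsilon(t)e^{X_\varepsilon}\phi$. It therefore suffices to bound $\langle u_0,e^{X_\varepsilon}w_t\rangle$ in probability, uniformly in $\varepsilon$, in $t\in[0,t_0]$ and in $\|u_0\|_{(S)}\le1$. We take $t_0$ small in terms of $S$.

Let $\ell=e^{2X_\varepsilon}L_\varepsilon\phi$. By symmetry, $\dot w_t(y):=\partial_tw_t(y)=\int J_t^\varepsilon(x,y)\ell(x)\,dx$. Let $B$ be a ball containing the unit neighbourhood of $\operatorname{supp}\phi$. The bounds on $\Xi_\varepsilon$ and (G3) give
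$$\Big|\int f(x-y)\ell(x)\,dx\Big|\le Ct^{-1/8}\|f\|_t\int_BP_{2t}(x-y)\,dx .$$
Apply this to $q^y_t$ and to $q^y_t-P_t$. By (15),
$$|\dot w_t(y)|\le Ct^{-1/8}e^{-2|y|^2/S},\qquad\dot w_t(y)=e^{tc_{0,\varepsilon}-2X_\varepsilon(y)}(P_t*\ell)(y)+O(e^{-2|y|^2/S}).$$
Next, $\dot w_{2t}(x)=e^{tc_{0,\varepsilon}}\int q^y_t(x-y)\dot w_t(y)\,dy$. Hence $\|\dot w_{2t}\|_{C^{5/4}(B_n)}\le Ct^{-5/8-1/8}e^{-|n|^2/S}$. Integrating in time gives $\|w_t\|_{C^{5/4}(B_n)}\le Ce^{-|n|^2/S}$.

By (18) and (19), it remains to bound the terms $\langle f_ne^{-X_\varepsilon},P_t*\ell\rangle$. Let $R$ be the covariance function of $X_\varepsilon$. Since $\hat R\le C\langle p\rangle^{-4}$, the quantities $\|R\|_{C^1}$ and $\|\nabla^2R\|_{L^2}$ are bounded uniformly in $\varepsilon$. So tilting by
$$\exp\big(2X_\varepsilon(x)+2X_\varepsilon(x')-X_\varepsilon(y)-X_\varepsilon(y')\big)$$
shifts $X_\varepsilon$ and $\nabla X_\varepsilon$ by bounded deterministic functions. Wick's formula then gives
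$$\big|\mathbb E\big[e^{-X_\varepsilon(y)-X_\varepsilon(y')}\ell(x)\ell(x')\big]\big|\le C\big(1+|\nabla^2R(x-x')|^2\big)1_B(x)1_B(x').$$
By Young's inequality,
$$\|\langle f_ne^{-X_\varepsilon},P_t*\ell\rangle\|_{L^2(\Omega)}\le C\|P_t*|f_n|\|_{L^2(B)}\le Ce^{-|n|^2/S}\|f_n\|_{L^2}.$$
This also holds for $t=0$, and it is summable by (18). Part (a) is proved.

### Part (c)

Finite measures on $\mathbb R^2$ belong to $H^{-2}$. So $\int e^{-|y|^2/4t_0}u_0(dy)=\infty$ for some $t_0<T$. By (8) and (14), $K_t^\varepsilon(x,y)\ge\frac12e^{-tC_\varepsilon}P_t(x-y)$ for large $|y|$. The claim follows. ∎

## 6. Proof of Theorem 1(b)

Write $u_0=\Delta f+g$ with $f=G*u_0$ and $g\in C_c^\infty$. Then $f$ is a compactly supported distribution and $f\notin L^2$. Fix $(t,x)$, and put $\Psi=K^\varepsilon_t(x,\cdot)$ and $\Psi'=\partial_tK^\varepsilon_t(x,\cdot)$. Then
$$u_\varepsilon(t,x)=\langle g,\Psi\rangle+\langle f,\Psi'\rangle-\langle f,V_\varepsilon\Psi\rangle.\tag{20}$$
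We write $O_P$ and $o_P$ for bounds in probability.

**Step 1: choice of scales.** The function $M(R)=\int_{|p|\le R}|\hat f|^2$ tends to infinity, and it is $o(R^N)$ for some integer $N\ge1$. Let $R_j$ maximise $M(R)R^{-N}$ on $[j,\infty)$; this is the device of Pólya peaks. Choose $c>0$ with $\hat\rho\ge1/2$ on $\{|p|\le c\}$. Let $\varepsilon$ run through a good subsequence of $c/R_j$. Then
$$\sigma^2:=\|\rho_\varepsilon*f\|^2_{L^2}\ge C^{-1}M(R_j)\to\infty.$$

Let $\Lambda$ be the Fourier multiplier $\langle\varepsilon p\rangle^N$. By maximality of $R_j$,
$$\|\Lambda^{-1}f\|_{L^2}^2\le C\sum_{l\ge0}2^{-2Nl}M(2^lR_j)\le CM(R_j)\le C\sigma^2 .\tag{21}$$
For $\varepsilon'=\varepsilon$, the derivatives of order $l$ of (16) have $L^1$ norm at most $C_l\varepsilon^{-l}$. So the spectral density of $\Theta_\varepsilon$ is at most $C\langle\varepsilon p\rangle^{-2N}$. Using $\langle\varepsilon p\rangle\le2\langle\varepsilon p'\rangle\langle\varepsilon(p-p')\rangle$, we get
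$$\mathbb E\|\Lambda^{-1}(f\Theta_\varepsilon)\|^2_{H^{-9/8}}\le C\iint\frac{|\hat f(p)|^2\,dp\,dp'}{\langle p'\rangle^{9/4}\langle\varepsilon p'\rangle^{2N}\langle\varepsilon(p-p')\rangle^{2N}}\le C\sigma^2.\tag{22}$$

**Step 2: a shift of the noise.** Put $h=\sigma^{-1}\rho_\varepsilon*f$. These functions have unit $L^2$ norm and are supported in a fixed ball $B$. They tend weakly to $0$, because $\sigma\to\infty$.

For a random variable $\Phi(\xi)$ write $\tilde\Phi=\Phi(\xi+h)$. The Cameron–Martin formula and Cauchy–Schwarz give $\mathbb P(\xi+h\in E)\le e^{1/2}\mathbb P(\xi\in E)^{1/2}$. So the shift preserves tightness and convergence to $0$ in probability.

Moreover, if $\Phi_\varepsilon\to\Phi$ in probability in a separable Banach space, then $\tilde\Phi_\varepsilon\to\Phi$ too. To see this, approximate $\Phi$ in probability by a continuous function of finitely many coordinates $\langle\xi,e_i\rangle$, and use $\langle h,e_i\rangle\to0$.

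Let $\zeta\in C_c^\infty$ equal $1$ near $\operatorname{supp}f$. Set
$$D_1=\zeta e^{-X_\varepsilon}(\tilde\Psi-\Psi),\qquad D_2=\zeta(\tilde\Psi'-\Psi'),\qquad D_3=\tilde\Psi\,(\rho_\varepsilon*h)-\rho_\varepsilon*(\tilde\Psi h).$$
Since $\tilde V_\varepsilon=V_\varepsilon+\rho_\varepsilon*h$, (20) gives
$$u_\varepsilon-\tilde u_\varepsilon=\sigma\int\tilde\Psi h^2+\langle f\Theta_\varepsilon,D_1\rangle+\langle f,D_3-D_2\rangle-\langle g,\tilde\Psi-\Psi\rangle.\tag{23}$$

**Step 3: the error terms.** Since $X$ is continuous, the functions $\varepsilon^{|\alpha|}\partial^\alpha X_\varepsilon$ and $\varepsilon^{|\alpha|+2}\partial^\alpha V_\varepsilon$ are locally bounded, uniformly in $\varepsilon$, for every $\alpha$. Both $\Psi$ and $\Psi'$ solve (1) and are locally bounded by Lemma 7. Interior parabolic estimates on cylinders of radius $\varepsilon$ give
$$\varepsilon^{|\alpha|}\big(|\partial^\alpha\Psi|+|\partial^\alpha\Psi'|\big)=O_P(1)\quad\text{locally uniformly.}\tag{24}$$
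The same holds after the shift. Thus $\|D_1\|_{H^l}+\|D_2\|_{H^l}=O_P(\varepsilon^{-l})$ for every integer $l\ge0$.

*The term $D_1$.* By Lemma 7 and Step 2, $e^{-X_\varepsilon}\Psi$ and $e^{-\tilde X_\varepsilon}\tilde\Psi$ have the same limit in $H^{6/5}_{\rm loc}$. The difference $\tilde X_\varepsilon-X_\varepsilon=\mathcal G_0*\rho_\varepsilon*h$ tends to $0$ weakly in $H^2$, hence strongly in the algebra $H^{6/5}_{\rm loc}$. Therefore $\|D_1\|_{H^{6/5}}=o_P(1)$. Interpolation gives
$$\|D_1\|_{H^{N+9/8}}=O_P(\varepsilon^{-l\theta}),\qquad\theta=\frac{N+9/8-6/5}{l-6/5}.$$
For large $l$ we have $l\theta<N$. Hence $\|\Lambda D_1\|_{H^{9/8}}=o_P(1)$.

*The term $D_2$.* By Lemma 7 and Step 2, $\|D_2\|_{L^2}=o_P(1)$. Interpolation with $H^{2N}$ gives $\|\Lambda D_2\|_{L^2}=o_P(1)$.

*The term $D_3$.* The function $\tilde\Psi$ converges locally uniformly, in probability, to the continuous function $K_t(x,\cdot)$. So its oscillation on balls of radius $O(\varepsilon)$ is $o_P(1)$, locally uniformly. Interpolating with (24) on these balls gives $\varepsilon^{|\alpha|}\partial^\alpha\tilde\Psi=o_P(1)$ for $|\alpha|\ge1$, again locally uniformly. Now
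$$D_3(y)=\int\rho_\varepsilon(y-y')\big(\tilde\Psi(y)-\tilde\Psi(y')\big)h(y')\,dy'.$$
Leibniz' rule and Young's inequality give $\|\Lambda D_3\|_{L^2}=o_P(1)$.

**Conclusion.** By (21), (22) and (23),
$$\sigma^{-1}\big(u_\varepsilon(t,x)-\tilde u_\varepsilon(t,x)\big)\ge\min_{y\in \bar B}K_t(x,y)-o_P(1).$$
The minimum is almost surely positive and $\sigma\to\infty$. So $u_\varepsilon(t,x)-\tilde u_\varepsilon(t,x)\to\infty$ in probability. If $u_\varepsilon(t,x)$ were tight, then by Step 2 this difference would be tight too, a contradiction. ∎

## 7. Proof of Theorem 3

Fix a realisation for which the pathwise results of Section 4 hold. We build cutoffs from the kernel itself, so that no bound on $\nabla v$ at infinity is needed.

Fix $x$ and $t>0$. For $0\le s<t$ put
$$\Phi(s,y)=K_{t+1-s}(x,y),\qquad r(s,y)=\frac{K_{t-s}(x,y)}{K_{t+1-s}(x,y)}=\frac{J_{t-s}(x,y)}{J_{t+1-s}(x,y)}.$$
By Theorem 2, $r\to0$ as $|y|\to\infty$, uniformly in $s$. Let $\theta$ be smooth and convex, with $\theta=0$ on $(-\infty,1]$ and $\theta'=1$ on $[2,\infty)$. For $\delta>0$ set
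$$\psi_\delta=\delta\,\Phi\,\theta(r/\delta),\qquad Q_\delta=\delta^{-1}\Phi\,\theta''(r/\delta)|\nabla r|^2\ge0 .$$
The function $\psi_\delta$ is supported in a ball independent of $s$, and $0\le\psi_\delta\uparrow K_{t-s}(x,\cdot)$ as $\delta\downarrow0$. By Lemma 7, $s\mapsto e^{-X}\psi_\delta(s)$ is a $C^1$ map from $[0,t)$ to $C^1_c$.

The same functions built from $K^\varepsilon$ satisfy $(\partial_s+\Delta+V_\varepsilon)\psi^\varepsilon_\delta=Q_\delta^\varepsilon$. This follows from the chain rule, since $\partial_sr^\varepsilon+\Delta r^\varepsilon+2\nabla\log\Phi^\varepsilon\cdot\nabla r^\varepsilon=0$. Test the identity against $e^{X_\varepsilon}\phi$ with $\phi\in C^1_c$, and let $\varepsilon\to0$ using Lemma 7. This gives
$$\int e^X\phi\,\partial_s\psi_\delta-\mathcal E(\phi,e^{-X}\psi_\delta)=\int e^X\phi\,Q_\delta .$$
Since $\psi_\delta$ and $Q_\delta$ have compact support, we may take $\phi=v(s)$ for any solution $u=e^Xv$. With (3) we obtain
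$$\int u(s_2)\psi_\delta(s_2)-\int u(s_1)\psi_\delta(s_1)=\int_{s_1}^{s_2}\!\!\int uQ_\delta,\qquad0<s_1<s_2<t\wedge T.\tag{25}$$

Fix $s_2<t$. Lemma 7 and the lower bound of Theorem 2 give $|\nabla\log r|\le C_\beta e^{\beta|y|^2}$ on $[0,s_2]$, for every $\beta>0$. On the support of $Q_\delta$ we have $\delta\le r\le2\delta$. Therefore, for $s\le s_2$ and every $\beta>0$,
$$Q_\delta\le CK_{t-s}(x,y)|\nabla\log r|^2\,1_{r\le2\delta}\le C_\beta\,e^{-|y|^2/4(t-s)+\beta|y|^2}\,1_{r\le2\delta}.\tag{26}$$
The indicator tends to $0$ pointwise as $\delta\to0$.

**Part (a).** Let $t<T\wedge\frac1{4A}$. By the Banach–Steinhaus theorem, $\int u(s_1)\psi_\delta(s_1)\to0$ as $s_1\to0$. Then let $\delta\to0$ in (25), using (26). For every $s_2<t$ with $\int|u(s_2)|e^{-A|y|^2}<\infty$, we get
$$\int K_{t-s_2}(x,y)u(s_2,y)\,dy=0.$$
Letting $t\downarrow s_2$ gives $u(s_2,x)=0$. This holds for almost every $s_2$, so $u=0$ up to time $T\wedge\frac1{4A}$ by continuity. Iterating proves (a).

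**Part (b).** Let $u\ge0$ be a solution and let $t<T$. By (25), $s\mapsto\int u(s)\psi_\delta(s)$ is nondecreasing. For a large ball $B$ centred at $x$, it is at most $\int_BK_{t-s}(x,y)u(s,y)\,dy$, which tends to $u(t,x)$ as $s\uparrow t$. Letting $\delta\downarrow0$ gives
$$\int K_{t-s}(x,y)u(s,y)\,dy\le u(t,x).$$
Given $t<t_1<T$, use this at $x=0$ and at a time in $(t_1,T)$. The lower bound of Theorem 2 yields
$$\sup_{0<s\le t}\int e^{-|y|^2/4(t_1-s)}u(s,y)\,dy<\infty.\tag{27}$$

By (26) and (27), the right side of (25) tends to $0$ with $\delta$. So $\int K_{t-s}(x,y)u(s,y)\,dy$ does not depend on $s\in(0,t)$. Letting $s\uparrow t$, with (27) controlling the tails, shows that it equals $u(t,x)$.

By (27), the measures $u(s,y)\,dy$ converge vaguely along some sequence $s\downarrow0$. The limit $\mu$ has the stated integrability. Again (27) controls the tails, so $u(t,x)=\int K_t(x,y)\,\mu(dy)$.

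Conversely, let $\mu$ have the stated integrability. By Lemma 7, $e^{-X_\varepsilon}K_t^\varepsilon\mu$ converges locally uniformly together with its gradient. Hence $K_t\mu$ is a solution.

Finally, let $\phi\in C_c$ and $S<T$. Then $K_t\phi\to\phi$ pointwise as $t\to0$. By symmetry and Theorem 2, $|K_t\phi|\le CP_t*|\phi|\le Ce^{-|y|^2/4S}$ for $t\le S/2$. Hence $\int\phi\,K_t\mu=\int K_t\phi\,d\mu\to\int\phi\,d\mu$. ∎

### Proof of Corollary 4

Apply Theorem 2 at $x=0$ and substitute $r=|y|^2/4t^2$. This gives
$$u(t,0)=t\int_0^\infty e^{-t(T-t)r/T}(1+r)^{-t/4\pi}\Big(1+O\big((1+r)^{-1/40}\big)\Big)\,dr .$$
The three cases follow from this integral, since $(T-t)^{T-t}\to1$. For fixed $\varepsilon$, (8) and (14) show that $K^\varepsilon_t(0,y)\le CP_t(y)$ for all $y$, with a matching lower bound for large $|y|$. Hence $u_\varepsilon(t,0)\asymp(T-t)^{-1}$. ∎
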